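\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\BTO}{\mathrm{B}(\mathrm{Top}/\mathrm{O})}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
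\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{nconvention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Finite quotients and triangulations of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the finite quotients of the fundamental group of a closed aspherical manifold do not determine whether the manifold has a smooth structure, a PL structure, or a triangulation, even when the group is linear. The examples are built from two pieces. One is a pair of actions of the Klein four-group on locally symmetric manifolds that agree profinitely but differ in equivariant cohomology of degree three. The other is a way of prescribing the Kirby--Siebenmann class of an aspherical manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
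Which properties of a closed aspherical manifold can be read off from the finite quotients of its fundamental group? The Borel conjecture predicts that the group itself determines the manifold up to homeomorphism, and this is known in many cases \cite{BL}. For the finite quotients, or equivalently the profinite completion, there are answers of both kinds. Lattices in Lie groups show that the dimension and the Euler characteristic can be lost \cite{Aka,KKRS}. In the other direction, Hughes and Ng \cite{HN} recover several tangential invariants of smooth aspherical manifolds with cohomologically good fundamental group, among them the Stiefel--Whitney classes, the Pontryagin classes modulo $3$, and the existence of a spin structure.

This paper settles the question for three properties that come before all of these: the existence of a smooth structure, of a PL structure, and of a triangulation. Here a \emph{triangulation} is a homeomorphism to a simplicial complex, with no condition on the links. Each of the three properties implies the next, and each can fail for aspherical manifolds. For the first two this is due to Davis--Hausmann and Davis--Januszkiewicz \cite{DH,DJ}. For the third it is due to Davis--Fowler--Lafont \cite{DFL}, building on Manolescu's disproof of the triangulation conjecture \cite{Man}, and Lafont--Ruffoni \cite{LR2} showed that there are such examples with residually finite fundamental group. Wherever the Borel conjecture holds, all three are properties of the fundamental group, so it makes sense to ask whether they are properties of its profinite completion.

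\subsection*{The main result}
None of them is. We call two closed aspherical topological manifolds \emph{profinite twins} if they have the same dimension, their fundamental groups embed in $\GL_n(\Z)$ for some $n$, and these groups have isomorphic profinite completions. In particular both groups are residually finite.

\begin{bigthm}\label{thm:main}
In every dimension $d\ge 59$ there are
\begin{enumerate}
\item\label{main:smooth} profinite twins $M_0$ and $M_1$ such that $M_0$ is smooth and $M_1$ is not homotopy equivalent to any closed PL manifold, and
\item\label{main:PL} profinite twins $M_0$ and $M_1$ such that $M_0$ is PL and $M_1$ is not homotopy equivalent to any closed triangulable manifold.
\end{enumerate}
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item To our knowledge, no pair of closed aspherical manifolds with residually finite and profinitely isomorphic fundamental groups was previously known to differ in any of the three properties, even if the dimensions are allowed to differ. The locally symmetric examples are smooth on both sides.
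\item The twins are told apart by the Kirby--Siebenmann class $\ks(M)\in\oH^4(M;\Z/2)$. It vanishes for $M_0$ in both parts, whereas $\ks(M_1)\neq0$ in part \ref{main:smooth} and $\Sq^1\ks(M_1)\ne0$ in part \ref{main:PL}.
\end{enumerate}
\end{nrem}

\subsection*{On the scope of the result}
Theorem~\ref{thm:main} leaves three refinements of the question open.

\subsubsection*{Good groups}
A group $\pi$ is \emph{good} if the map $\oH^*(\widehat{\pi};A)\to\oH^*(\pi;A)$ from the continuous cohomology of its profinite completion is an isomorphism for all finite $\pi$-modules $A$ \cite[I.2.6]{Serre}. Our construction relies on a continuous class that is nonzero on one twin and zero on the other, so it cannot produce two good groups (see Remark~\ref{rem:deligne}).

\begin{question}
Let $M_0$ and $M_1$ be profinite twins with good fundamental groups. If $M_0$ is smoothable, must $M_1$ be?
\end{question}

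\subsubsection*{Combining the two parts}
In part \ref{main:PL} we control only the first obstruction to smoothing $M_0$, and we do not know whether the higher ones vanish.

\begin{question}
Can a smooth manifold have a profinite twin that is not triangulable?
\end{question}

\subsubsection*{The dimension}
The bound $59$ is what the construction gives, and we do not expect it to be optimal. The method gives no information in low dimensions.

\subsection*{Ingredients of the construction}
The twins are fibre bundles over a common base, with structure group the Klein four-group $V$. There is a nonzero class $u\in\oH^3(V;\Z/2)$ for which we construct the following.
\begin{enumerate}
\item \emph{The fibres.} These are two locally symmetric $V$-manifolds whose orbifold fundamental groups have the same profinite completion. The class $u$ dies in the equivariant cohomology of the first, and the second has a fixed point (Theorem~\ref{thm:fibres}). As in the work of Aka \cite{Aka} and of Kammeyer--Kionke--Raimbault--Sauer \cite{KKRS}, they come from quadratic forms that agree at all finite places and have different signatures.
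\item \emph{The base.} This is an aspherical manifold with a $V$-cover, whose Kirby--Siebenmann class is a nonzero multiple of $u$ (Theorem~\ref{thm:bases}). It is obtained from the manifolds of Davis--Fowler--Lafont by means of the cubulation theorems of Lafont--Ruffoni \cite{LR1,LR2}.
\end{enumerate}

\section{Profinite twins as fibre bundles}\label{sec:twins}
Here we state the two ingredients precisely and deduce Theorem~\ref{thm:main} from them. Their proofs occupy Sections~\ref{sec:fibres} and~\ref{sec:bases}.

\begin{nconvention}
Manifolds are topological unless we say otherwise, and aspherical spaces are connected. We often use the same name for a cohomology class and its pullbacks. The Bockstein $\oH^*(-;\Z/2)\to\oH^{*+1}(-;\Z)$ is denoted by $\beta$. A group is \emph{virtually compact special} if a subgroup of finite index is the fundamental group of a compact special cube complex. Such groups are virtually CAT(0) and embed in some $\GL_n(\Z)$ \cite{HW}. They are closed under finite products and under passing to subgroups of finite index.
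\end{nconvention}

\subsection{The obstructions}\label{sec:obstructions}
There is a fibre sequence of infinite loop spaces $\rB\rO\to\rB\Top\to\BTO$ \cite{BV}. For a closed manifold $M$, let
\[\ob(M)\in[M,\BTO]\]
be the image of the stable tangent microbundle. It does not change if a vector bundle is added to this microbundle. The homotopy groups of $\BTO$ are finite, and the only nonzero one in degrees at most $7$ is $\pi_4\cong\Z/2$ \cite[Essay V]{KS}. The resulting map $\BTO\to K(\Z/2,4)$ sends $\ob(M)$ to $\ks(M)$, and it induces a bijection
\begin{equation}\label{equ:lowdim}
[K,\BTO]\cong\oH^4(K;\Z/2)\qquad\text{for CW complexes $K$ with $\dim K\le 7$.}
\end{equation}
We use the following facts about closed manifolds $M$ of dimension at least $5$.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:smooth} $M$ is smoothable if and only if $\ob(M)=0$, and it has a PL structure if and only if $\ks(M)=0$ \cite[Essay IV]{KS}.
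\item\label{fact:triang} If $\Sq^1\ks(M)\neq0$, then $M$ is not triangulable \cite{GS,Man}.
\item\label{fact:borel} If $M$ is aspherical and $\pi_1(M)$ is virtually CAT(0), then every closed manifold homotopy equivalent to $M$ is homeomorphic to $M$. Indeed, Bartels--L\"uck \cite{BL} prove the Borel conjecture in these dimensions for a class of groups containing all subgroups of CAT(0) groups. A virtually CAT(0) group embeds in the wreath product of a CAT(0) group with a finite group, and this is again a CAT(0) group.
\end{enumerate}When the Kirby--Siebenmann class is integral, the next lemma will let us control all of $\ob(M)$ at once.

\begin{lem}\label{lem:j}
There is a based map $j\colon K(\Z,4)\to\BTO$ whose composition with the map to $K(\Z/2,4)$ is reduction modulo $2$.
\end{lem}
\begin{proof}
By a theorem of Sullivan, $(\rG/\Top)_{(2)}$ is a product of Eilenberg--Mac Lane spaces, with $\pi_4\cong\Z_{(2)}$ \cite[Chapter 4]{MM}. So there is a map $K(\Z,4)\to(\rG/\Top)_{(2)}$ inducing the inclusion $\Z\subset\Z_{(2)}$ on $\pi_4$. Since $\BTO$ is simply connected with finite homotopy groups, it is the product of its localisations. Let $j$ be the composition
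\[K(\Z,4)\longrightarrow(\rG/\Top)_{(2)}\longrightarrow\BTO_{(2)}\longrightarrow\BTO.\]
It is surjective on $\pi_4$, because $\pi_3(\rG/\rO)=0$ implies that $\pi_4(\rG/\Top)\to\pi_3(\Top/\rO)$ is surjective.
\end{proof}

\subsection{The fibres and the bases}
Let $Q_8$ be the quaternion group and $V=Q_8/\{\pm1\}\cong(\Z/2)^2$. The central extension $Q_8\to V$ is classified by
\[b=s^2+st+t^2\in\oH^*(V;\Z/2)=\Z/2[s,t].\]
The class mentioned in the introduction is
\[u:=\Sq^1b=s^2t+st^2\neq0,\]
which is the reduction modulo $2$ of $\beta b\in\oH^3(V;\Z)$.

If $V$ acts on an aspherical manifold $X$, then the Borel construction $X_{hV}$ is aspherical. Its fundamental group, the \emph{orbifold fundamental group} of the action, is an extension of $V$ by $\pi_1(X)$.

\begin{thm}\label{thm:fibres}
There are closed, connected, nonpositively curved, locally symmetric $48$-manifolds $X_0$ and $X_1$ with isometric $V$-actions, whose orbifold fundamental groups $\Lambda_0$ and $\Lambda_1$ embed in some $\GL_n(\Z)$, such that
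\begin{enumerate}
\item\label{fib:profinite} there is an isomorphism $\widehat{\Lambda}_0\cong\widehat{\Lambda}_1$ that commutes with the projections to $V$,
\item\label{fib:dies} $\beta b$ pulls back to zero in $\oH^3(\Lambda_0;\Z)$, and
\item\label{fib:fixed} the action on $X_1$ has a fixed point.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:bases}
For each of the following two conditions, there is a closed aspherical manifold $B$ with virtually compact special fundamental group, and a map $B\to\rB V$, that satisfy it.
\begin{enumerate}
\item\label{base:smooth} $\dim B=10$, $\ks(B)\neq0$, and $\ob(B)=j\circ(\beta b\smile x)$ for some $x\in\oH^1(B;\Z)$.
\item\label{base:PL} $\dim B=11$, $\Sq^1\ks(B)\neq0$, and $\ks(B)=u\smile x$ for some $x\in\oH^1(B;\Z/2)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be one of the two manifolds of Theorem~\ref{thm:bases}, and let $B'\to B$ be the principal $V$-bundle classified by the map to $\rB V$. For $i=0,1$ set
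\[M_i:=(B'\times X_i)/V.\]
The projection $\pi_i\colon M_i\to B$ is a fibre bundle with fibre $X_i$. So $M_0$ and $M_1$ are closed aspherical manifolds, of dimension $58$ in case \ref{base:smooth} and $59$ in case \ref{base:PL}.

\medskip\noindent\emph{The fundamental groups.} The manifold $M_i$ is the homotopy pullback of $B\to\rB V\leftarrow\rB\Lambda_i$. Hence its fundamental group is the preimage of the diagonal under $\pi_1(B)\times\Lambda_i\to V\times V$. Being of finite index in $\pi_1(B)\times\Lambda_i$, this group embeds in some $\GL_n(\Z)$ and is virtually CAT(0). Its profinite completion is the preimage of the diagonal under $\widehat{\pi_1(B)}\times\widehat{\Lambda}_i\to V\times V$. By Theorem~\ref{thm:fibres}~\ref{fib:profinite} this does not depend on $i$, so $M_0$ and $M_1$ are profinite twins.

\medskip\noindent\emph{The tangent bundles.} The tangent microbundle of $M_i$ is the sum of the pullback of that of $B$ and the vertical tangent microbundle. Since $V$ acts on $X_i$ by isometries, the exponential map identifies the second summand with the vector bundle $(B'\times TX_i)/V$. Therefore
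\begin{equation}\label{equ:pullback}
\ob(M_i)=\pi_i^*\ob(B)\qquad\text{and}\qquad\ks(M_i)=\pi_i^*\ks(B).
\end{equation}

\medskip\noindent\emph{The first twin.} The composition $M_0\to B\to\rB V$ factors up to homotopy through $\rB\Lambda_0$. By Theorem~\ref{thm:fibres}~\ref{fib:dies}, the class $\beta b$ pulls back to zero on $M_0$, and hence so does $u$. In case \ref{base:smooth}, equation \eqref{equ:pullback} now gives $\ob(M_0)=j\circ0=0$, so $M_0$ is smoothable by \ref{fact:smooth}. In case \ref{base:PL} it gives $\ks(M_0)=0$, so $M_0$ has a PL structure.

\medskip\noindent\emph{The second twin.} A fixed point in $X_1$ yields a section of $M_1\to B$, so this map is injective on cohomology. By \eqref{equ:pullback} we have $\ks(M_1)\neq0$ in case \ref{base:smooth} and $\Sq^1\ks(M_1)\neq0$ in case \ref{base:PL}. By \ref{fact:smooth} and \ref{fact:triang}, the manifold $M_1$ has no PL structure in the first case and no triangulation in the second. By \ref{fact:borel}, the same holds for every closed manifold homotopy equivalent to it.

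\medskip
To reach any larger dimension, replace $B$ by its product with a torus. Apart from the dimension, this preserves the conditions in Theorem~\ref{thm:bases}.
\end{proof}

\section{Two lattices in spin groups}\label{sec:fibres}
The aim of this section is to prove Theorem~\ref{thm:fibres}. The manifolds $X_i$ are associated with quadratic forms in eight variables. We choose the signatures so that $Q_8$ acts on one form, and so that the other has a negative part of rank two, which will supply an integral lift of $b$.

\subsection{The quadratic forms}
Let $F$ be a totally real number field of degree $5$, with real places $v_1,\ldots,v_5$ and ring of finite adeles $\Af$. Choose $a\in F$ that is negative at $v_1,v_2,v_3$ and positive at $v_4,v_5$, and put
\[q_1:=\langle1,1,1,1,a,a,a,a\rangle.\]

\begin{lem}\label{lem:form}
There is a quadratic form $q_0$ over $F$ of determinant $1$ that is isometric to $q_1$ at every finite place and has the signatures shown below.
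\[
\begin{array}{c|ccccc}
 & v_1&v_2&v_3&v_4&v_5\\\hline
q_0&(6,2)&(6,2)&(6,2)&(6,2)&(8,0)\\
q_1&(4,4)&(4,4)&(4,4)&(8,0)&(8,0)
\end{array}
\]
\end{lem}
\begin{proof}
A family of local forms of the same rank comes from a form over $F$ provided that their determinants come from a single class in $F^\times/(F^\times)^2$ and that their Hasse invariants are almost all trivial and have product $1$ \cite[72:1]{OM}. Here all the prescribed determinants are squares. The Hasse invariant of a real form is $+1$ for the signatures $(8,0)$ and $(4,4)$, and $-1$ for $(6,2)$. So the prescribed Hasse invariants differ from those of $q_1$ at exactly four places, and their product is $1$. The determinant of the resulting form is a square locally everywhere, hence a square.
\end{proof}

Write $G_i:=\Spin(q_i)$, a simply connected, absolutely almost simple group over $F$. If $e_1,\ldots,e_8$ is an orthogonal basis for $q_i$ with $\prod_kq_i(e_k)=1$, then the two preimages of $-\id\in\SO(q_i)$ in $G_i$ are the elements $\pm e_1\cdots e_8$ of the Clifford algebra. They are $F$-rational, central and of order two, and conjugation by a reflection exchanges them. Let $z_0\in G_0(F)$ be either one of the two preimages.

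For $G_1$ we make a specific choice. Let $\mathbf{H}$ be Hamilton's quaternion algebra over $F$, with norm form $\nu$. Then $q_1$ is the form $\nu\oplus a\nu$ on $\mathbf{H}^2$, and left multiplication defines an injective homomorphism $\mathrm{SL}_1(\mathbf{H})\to\SO(q_1)$. As the source is simply connected, this lifts to $G_1$ over $F$. We obtain an embedding $Q_8\subset G_1(F)$, and we let $z_1$ be the image of $-1$. It is a preimage of $-\id$.

\begin{lem}\label{lem:adelic}
There is an isomorphism of topological groups $G_0(\Af)\cong G_1(\Af)$ that sends $z_0$ to $z_1$.
\end{lem}
\begin{proof}
Fix a lattice in each of the two quadratic spaces. At almost all finite places $v$, the residue characteristic is odd and both lattices are unimodular. They are then isometric and have orthogonal bases \cite[92:1]{OM}, so in particular they admit reflections. Choose isometries $\varphi_v\colon q_0\otimes F_v\to q_1\otimes F_v$ for all finite $v$, matching the lattices at these places. After composing $\varphi_v$ with a reflection where necessary, which at these places we take to preserve the lattice, the induced isomorphism $G_0(F_v)\to G_1(F_v)$ sends $z_0$ to $z_1$. Now take the restricted product.
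\end{proof}

We use Lemma~\ref{lem:adelic} to identify the two adelic groups, and write $z$ for $z_0=z_1$.

\subsection{The lattices and their completions}
We need the following facts about a compact open subgroup $U\subset G_i(\Af)$ and the arithmetic group $\Gamma=G_i(F)\cap U$.
\begin{enumerate}[label=(\arabic*)]
\item\label{arith:cocompact} $\Gamma$ is a cocompact lattice in $G_i(F\otimes_\Q\R)$, because $q_i$ is definite at $v_5$ and hence anisotropic \cite[Theorem 4.12]{PlR}.
\item\label{arith:dense} $\Gamma$ is dense in $U$. This is strong approximation \cite[Theorem 7.12]{PlR}, which applies since $G_i$ is simply connected and $G_i(F_{v_1})$ is not compact.
\item\label{arith:csp} The map $\widehat{\Gamma}\to U$ is an isomorphism, that is, the congruence kernel of $G_i$ is trivial. This holds for the spin group of any form in at least eight variables that has Witt index at least two at some real place. The congruence kernel is central by Kneser \cite{Kneser}, and it is then dual to the metaplectic kernel, which vanishes because the Lie group at that place is not simply connected \cite{PrR}.
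\end{enumerate}

Choose a compact open subgroup $U$ so small that both groups
\[\Delta_i:=G_i(F)\cap U\]
are torsion-free. After intersecting $U$ with its conjugates under $Q_8\subset G_1(F)$, we may assume that $Q_8$ normalises $U$. Since $\Delta_1$ is torsion-free we have $U\cap Q_8=1$, so $U^+:=U\rtimes Q_8$ is a compact open subgroup. Set
\[\Gamma_i:=G_i(F)\cap U^+\qquad\text{and}\qquad\Lambda_i:=\Gamma_i/\langle z\rangle.\]
This makes sense because $z$ lies in $U^+$ and is central in both $G_0(F)$ and $G_1(F)$. By \ref{arith:dense}, the projection $\Gamma_i\to U^+/U=Q_8$ is surjective. It has kernel $\Delta_i$ and sends $z$ to $-1$, so we get a map of extensions
\begin{equation}\label{equ:extensions}
\begin{array}{ccccccccc}
1&\longrightarrow&\Delta_i&\longrightarrow&\Gamma_i&\longrightarrow&Q_8&\longrightarrow&1\\
&&\|&&\downarrow&&\downarrow&&\\
1&\longrightarrow&\Delta_i&\longrightarrow&\Lambda_i&\longrightarrow&V&\longrightarrow&1.
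\end{array}
\end{equation}
The right-hand square is a pullback. Hence the image of $b$ in $\oH^2(\Lambda_i;\Z/2)$ classifies the central extension $\Gamma_i\to\Lambda_i$.

\begin{lem}\label{lem:lift}
The image of $b$ in $\oH^2(\Lambda_0;\Z/2)$ is the reduction of an integral class.
\end{lem}
\begin{proof}
Consider the connected Lie group $L:=G_0(F_{v_1})\cong\Spin(6,2)$. The extension $\Gamma_0\to\Lambda_0$ is the pullback of $L\to L/\langle z\rangle$ along the inclusion $\Lambda_0\to L/\langle z\rangle$. So it suffices to show that the class in $\oH^2(\rB(L/\langle z\rangle);\Z/2)$ of this central extension of Lie groups has an integral lift.

Let $K\subset L$ be the preimage of $\SO(6)\times\SO(2)$. It is a maximal compact subgroup containing $z$, so $K/\langle z\rangle\subset L/\langle z\rangle$ is a homotopy equivalence, and we may replace $L$ by $K$. Since $z$ covers $-\id$, the projection $K\to\SO(2)$ sends $z$ to $-1$. Thus $K\to K/\langle z\rangle$ is the pullback of $\SO(2)\to\SO(2)/\{\pm1\}$, and its class is pulled back from $\rB(\SO(2)/\{\pm1\})\simeq\mathbf{CP}^\infty$. Every mod $2$ cohomology class of this space has an integral lift.
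\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibres}}
Let $S_i$ be the symmetric space of $G_i(F\otimes_\Q\R)$. A real place of signature $(p,q)$ contributes a factor of dimension $pq$, so
\[\dim S_0=4\cdot12=48=3\cdot16=\dim S_1.\]
The central element $z$ acts trivially on $S_i$, so $\Lambda_i$ acts on it by isometries. By \ref{arith:cocompact}, the torsion-free normal subgroup $\Delta_i$ acts freely, properly and cocompactly. Hence $X_i:=\Delta_i\backslash S_i$ is a closed, nonpositively curved, locally symmetric manifold with an isometric action of $\Lambda_i/\Delta_i=V$, and the orbifold fundamental group of this action is $\Lambda_i$. The arithmetic group $\Delta_i$ embeds in some $\GL_n(\Z)$, and inducing this representation shows that $\Lambda_i$ does too.

By \ref{arith:csp} we have $\widehat{\Gamma}_i\cong U^+$, and therefore $\widehat{\Lambda}_i\cong U^+/\langle z\rangle$, compatibly with the maps to $V$. This proves \ref{fib:profinite}. Part \ref{fib:dies} is a restatement of Lemma~\ref{lem:lift}. For \ref{fib:fixed}, note that $Q_8\subset\Gamma_1$, so $\Lambda_1$ has a finite subgroup $Q_8/\langle z\rangle$ that maps isomorphically to $V$. By Cartan's theorem this subgroup fixes a point of $S_1$, and the image of that point in $X_1$ is fixed by $V$.\qed

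\begin{rem}\label{rem:deligne}
As $\widehat{\Lambda}_0\cong\widehat{\Lambda}_1$ retracts onto $V$, the class $u$ is nonzero in $\oH^3(\widehat{\Lambda}_0;\Z/2)$. It vanishes in $\oH^3(\Lambda_0;\Z/2)$, so $\Lambda_0$ is not good. Goodness passes to commensurable groups and to retracts, so $\pi_1(M_0)$ is not good either. The cause is the Euler class of the negative $2$-plane at $v_1$. That classes of this kind can be invisible in finite quotients was discovered by Deligne \cite{Deligne}, and for cocompact lattices in spin groups by Raghunathan \cite{Raghunathan}.
\end{rem}

\section{Prescribing the Kirby--Siebenmann class}\label{sec:bases}
It remains to prove Theorem~\ref{thm:bases}. We rely on three results from the literature.
\begin{enumerate}[label=(\Roman*)]
\item\label{in:hyp} For every closed connected smooth manifold $W$ there is a closed aspherical PL manifold $A$ of the same dimension, with virtually compact special fundamental group, and a map $A\to W$ of degree one modulo $2$. One takes a suitable component of the strict hyperbolization of Charney--Davis \cite{CD} of a smooth triangulation of $W$. The statement about the fundamental group is the main theorem of \cite{LR1}.
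\item\label{in:D} There is a closed aspherical $6$-manifold $D$ with $\Sq^1\ks(D)\neq0$ whose fundamental group is virtually compact special. The manifold is constructed in \cite{DFL}, and the statement about its fundamental group is proved in \cite{LR2}.
\item\label{in:good} Virtually compact special groups are good \cite{MZ}.
\end{enumerate}
We fix such a manifold $D$. The plan is to impose the required relation between $\ks(D)$ and $u$ on a smooth manifold mapping to $D$, and then to turn the pullback of $\ob(D)$ into the smoothing obstruction of an aspherical manifold.

\subsection{Transporting the smoothing obstruction}
We start with the second step.

\begin{prop}\label{prop:transport}
Let $W$ be a closed connected smooth manifold of dimension $n\in\{4,5\}$, and let $f\colon W\to D$ be a map. Then there is a closed aspherical $(n+6)$-manifold $B$ with virtually compact special fundamental group, and a map $p\colon B\to W$, such that $p$ is injective on mod $2$ cohomology and
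\[\ob(B)=p^*f^*\ob(D).\]
\end{prop}
\begin{proof}
Let $P$ be the Postnikov truncation of $\BTO$ that retains the homotopy groups in degrees at most $11$. For complexes of dimension at most $11$, homotopy classes of maps to $\BTO$ and to $P$ are the same, so it suffices to prove the formula in $[B,P]$.

Consider the homomorphism
\[\operatorname{colim}_H\,[\rB H,P]\longrightarrow[D,P],\]
where $H$ runs over the finite quotients of $\pi_1(D)$. By \ref{in:good}, the corresponding map on cohomology with finite coefficients is an isomorphism. Since $P$ is an infinite loop space with finitely many nonzero homotopy groups, all of them finite, a comparison of Atiyah--Hirzebruch spectral sequences shows that the displayed map is an isomorphism too. So there is a finite quotient $\pi_1(D)\to H$, with associated map $c\colon D\to\rB H$, such that $\ob(D)\in[D,P]$ factors through $c$.

Choose $h\colon A\to W$ as in \ref{in:hyp}. The PL manifold $A$ has dimension at most $5$, so it is smoothable. Let $D'\to D$ be the connected principal $H$-bundle classified by $c$, let $A'\to A$ be its pullback along $fh$, and define
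\[B:=(D'\times A')/H.\]
The projection $\pr_A\colon B\to A$ is a bundle with connected fibre $D'$, so $B$ is connected. Moreover $(\pr_D,\pr_A)\colon B\to D\times A$ is a finite covering. Hence $B$ is a closed aspherical manifold with virtually compact special fundamental group, and $\ob(B)=\pr_D^*\ob(D)$ because $A$ is smoothable.

Put $p:=h\circ\pr_A$. The maps $c\circ\pr_D$ and $c\circ f\circ p$ from $B$ to $\rB H$ both classify the principal bundle $D'\times A'\to B$, so they are homotopic. As $\ob(D)$ factors through $c$, this gives
\[\ob(B)=\pr_D^*\ob(D)=p^*f^*\ob(D)\in[B,P].\]
Finally, the graph of the $H$-equivariant map $A'\to D'$ defines a section of $\pr_A$, so $\pr_A$ is injective on cohomology. The map $h$ is injective on mod $2$ cohomology by Poincar\'e duality, and hence so is $p$.
\end{proof}

\subsection{Imposing the relation}
To treat both parts of Theorem~\ref{thm:bases} together, we set
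\[Y_4:=\rB V\times S^1\qquad\text{and}\qquad Y_5:=\rB V\times\R\mathrm{P}^2.\]
In either case we write $\theta:=u\smile y\in\oH^4(Y_n;\Z/2)$, where $y$ is the generator of $\oH^1(-;\Z/2)$ of the second factor. Then $\theta\neq0$, and on $Y_5$ we also have $\Sq^1\theta=u\smile y^2\neq0$, since $\Sq^1u=\Sq^1\Sq^1b=0$.

\begin{lem}\label{lem:cycle}
For $n\in\{4,5\}$ there is a closed connected smooth $n$-manifold $W$ with maps $f\colon W\to D$ and $g\colon W\to Y_n$ such that $f^*\ks(D)=g^*\theta$, and such that
\[f^*\ks(D)\neq0\quad\text{if }n=4,\qquad\qquad\Sq^1f^*\ks(D)\neq0\quad\text{if }n=5.\]
\end{lem}
\begin{proof}
In this proof all coefficients are $\Z/2$. Write $k:=\ks(D)$, and let $Z$ be the homotopy fibre of
\[k+\theta\colon D\times Y_n\longrightarrow K(\Z/2,4),\]
so that $k=\theta$ in $\oH^4(Z)$. The map $Z\to D\times Y_n$ is a principal fibration with fibre $K(\Z/2,3)$. In degrees at most $4$, the reduced cohomology of the fibre has the basis $\iota,\Sq^1\iota$, and these classes transgress to $k+\theta$ and $\Sq^1(k+\theta)$. By the Serre spectral sequence, the kernel of $\oH^*(D\times Y_n)\to\oH^*(Z)$ is spanned by $k+\theta$ in degree $4$. In degree $5$ it consists of the classes
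\begin{equation}\label{equ:kernel}
(k+\theta)(w+w')+\varepsilon\,(\Sq^1k+\Sq^1\theta),\qquad w\in\oH^1(D),\quad w'\in\oH^1(Y_n),\quad\varepsilon\in\Z/2.
\end{equation}

Since $k$ and $\theta$ are nonzero, $k$ is neither $0$ nor $k+\theta$. So $k\neq0$ in $\oH^4(Z)$.

For $n=5$ we claim that $\Sq^1k\neq0$ in $\oH^5(Z)$. Suppose instead that $\Sq^1k$ has the form \eqref{equ:kernel}, and compare K\"unneth components. The component in $\oH^4(D)\otimes\oH^1(Y_5)$ gives $k\otimes w'=0$, so $w'=0$. The component in $\oH^1(D)\otimes\oH^4(Y_5)$ gives $w\otimes\theta=0$, so $w=0$. The component in $\oH^5(Y_5)$ then gives $\varepsilon\,\Sq^1\theta=0$, so $\varepsilon=0$. Hence $\Sq^1k=0$ in $\oH^5(D)$, which contradicts \ref{in:D}.

By Thom's theorem \cite{Thom}, $\oH_n(Z)$ is spanned by the images of fundamental classes of closed connected smooth manifolds. So there is such a manifold $W\to Z$ on which $k$ (if $n=4$) or $\Sq^1k$ (if $n=5$) evaluates nontrivially. Let $f$ and $g$ be the components of the composition $W\to Z\to D\times Y_n$.
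\end{proof}

\subsection{Proof of Theorem~\ref{thm:bases}}
Let $n\in\{4,5\}$ and take $W$, $f$ and $g$ from Lemma~\ref{lem:cycle}. Let $p\colon B\to W$ be the result of applying Proposition~\ref{prop:transport} to $f$, and equip $B$ with the map to $\rB V$ given by the first component of $gp$. Then $\dim B=n+6$ and
\[\ks(B)=p^*f^*\ks(D)=p^*g^*\theta.\]
Since $p^*$ is injective on mod $2$ cohomology, we have $\ks(B)\neq0$ if $n=4$ and $\Sq^1\ks(B)\neq0$ if $n=5$. For $n=5$ this proves \ref{base:PL}, with $x=p^*g^*y$.

For $n=4$, let $\tilde{y}$ be a generator of $\oH^1(S^1;\Z)$, so that $\theta$ is the reduction of $\beta b\smile\tilde{y}\in\oH^4(Y_4;\Z)$. By Lemma~\ref{lem:j}, the two elements $f^*\ob(D)$ and $j\circ g^*(\beta b\smile\tilde{y})$ of $[W,\BTO]$ have the same image $g^*\theta$ in $\oH^4(W;\Z/2)$. As $\dim W=4$, they are equal by \eqref{equ:lowdim}. Pulling back along $p$ gives
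\[\ob(B)=j\circ(\beta b\smile x)\qquad\text{with }x=p^*g^*\tilde{y},\]
which proves \ref{base:smooth}.\qed

\end{document}
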